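\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\LS}{L\mathsf{Sp}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\RCom}{\mathsf{RComod}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\CoEnd}{\mathsf{CoEnd}}
\newcommand{\Triv}{\mathsf{Triv}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\cre}{\mathsf{cr}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\dpw}{\mathsf{dp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

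\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Unstable $1$-semiadditivity by induction on degree]{Unstable $1$-semiadditivity and Goodwillie towers,\\ by induction on degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malin showed that the Goodwillie towers of functors $C\to\Sp(C)$ are classified by right
modules, or by divided power right modules, exactly when $C$ satisfies one of two Tate
vanishing conditions. We give a short proof of both theorems and of the product rule that
accompanies them. The tools are the classification of homogeneous functors, the Yoneda
lemma, and induction on degree. We need no chain rule, no Koszul biduality theorem, and no
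formula for a comonad. The proof also identifies bounded divided power right modules over
$K(P)$ with bounded right comodules over $P$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The layers of a Goodwillie tower are homotopy orbits, whereas the mapping spectra with
which one tries to reassemble them involve homotopy fixed points. The difference is the
Tate construction $X^{tG}$, the cofiber of the norm $X_{hG}\to X^{hG}$. A stable
$\infty$-category in which it vanishes for every finite group is called
\emph{$1$-semiadditive}. Malin \cite{Malin} found two unstable forms of this condition.

Let $C$ be a pointed, compactly generated $\infty$-category whose stabilization is
identified with a Bousfield localization $\LS$ of spectra. For $c\in C^\omega$ put
\[
E:=\Sigma^\infty_C,\qquad E^n:=E^{\wedge n},\qquad R_c:=L\Sigma^\infty_+\Map(c,-).
\]
Then $C$ is \emph{infinitesimally $1$-semiadditive} if
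\[
(X\wedge (Ec)^{\wedge n})^{t\Sigma_n}\simeq 0,
\]
and \emph{differentially $1$-semiadditive} if
\[
(X\wedge(\partial_nR_c)^\vee)^{t\Sigma_n}\simeq 0,
\]
in each case for all $n$, $c\in C^\omega$ and $X\in\LS^{B\Sigma_n}$. (The disjoint
basepoint in $R_c$ only affects $\partial_0$.) Spectra satisfy neither condition, pointed
spaces satisfy only the second, and $v_h$-periodic spaces satisfy both \cite{Malin}.

\subsection{Main results}

We assume throughout that $C$ is \emph{differentially dualizable}, meaning that each
$\partial_n(\Sigma^\infty_C\Omega^\infty_C)$ is dualizable. This is the definition in
\cite[\S3.1]{Malin}, where it is noted to be equivalent to dualizability of the
derivatives of the identity. Write
\[
\cF:=\Fun(C^\omega,\LS)\simeq\Fun^\omega(C,\LS),
\]
with the pointwise smash product. Let $\Poly_n\subset\cF$ consist of the $n$-excisive
functors, and let $\Poly$ be the union of these subcategories. Let $Q:=\CoEnd(E)$, and let
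$\partial^*F:=\map(F,E^*)$, a right $Q$-module. The letter $K$ denotes Koszul duality.

The following are Theorems 1.1.1, 1.1.6 and 1.1.7 of \cite{Malin}. The first supplies the
functor that the other two discuss.

\begin{thm}\label{thm:product}
The derivatives underlie a colimit preserving, symmetric monoidal functor
$\partial_*\colon(\cF,\wedge)\to(\RMod_{K(Q)},\circledast)$. On functors with dualizable
derivatives there is a natural equivalence $\partial_*F\simeq K(\partial^*F)$.
\end{thm}

A lift of the derivatives \emph{classifies Goodwillie towers} if, for each $n$, it
restricts to an equivalence from $\Poly_n$ to the $n$-truncated objects of its target.

\begin{thm}\label{thm:inf}
These conditions on $C$ are equivalent.
\begin{enumerate}
\item It is infinitesimally $1$-semiadditive.
\item Its stabilization $\LS$ is $1$-semiadditive.
\item For some operad $O$, the symmetric monoidal categories $\Poly$ and
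$\RMod_O^{<\infty}$ are equivalent.
\item The functor $\partial_*\colon\cF\to\RMod_{K(Q)}$ classifies Goodwillie towers.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:diff}
These conditions on $C$ are equivalent.
\begin{enumerate}
\item It is differentially $1$-semiadditive.
\item For some operad $O$, the symmetric monoidal categories $\Poly$ and
$\RMod_O^{<\infty,\dpw}$ are equivalent.
\item The lifts of $\partial_*\colon\cF\to\RMod_{K(Q)}$ to $\RMod^{\dpw}_{K(Q)}$ form a
contractible space, and they classify Goodwillie towers.
\item For each $n$, the functor $F\mapsto\map(E^*,F)$ is an equivalence
$\Poly_n\simeq\RCom_Q^{\le n}$.
\end{enumerate}
\end{thm}

Condition (4) of Theorem \ref{thm:diff} is an addition, close to an expectation stated in
\cite[\S3.3]{Malin}. In condition (3), an unbounded divided power module must be
understood as the tower of its truncations; Remark \ref{rem:unbounded} explains why.

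The proof rests on three observations.
\begin{enumerate}
\item Colimit preserving functors $\cF\to\LS$ come in two evident families: the
derivatives $\partial_n$, and the objectwise duals $\delta_n$ of the $E^n$. The Goodwillie
tower expresses one family in terms of the other by a unitriangular matrix with dualizable
entries. Together with the Yoneda lemma, this gives all the finiteness and all the Koszul
duality that we need.
\item Bounded divided power modules are just bounded comodules, which are presheaves.
Differential $1$-semiadditivity says that the right adjoints of the $\partial_n$ preserve
colimits, and this makes the $E^n$ behave as representable presheaves.
\item For the converses one need not identify the operad $O$. It is enough to name a
property of its modules that every symmetric monoidal equivalence preserves.
\end{enumerate}

\subsection{Earlier work}

The only earlier proof of Theorems \ref{thm:inf} and \ref{thm:diff} known to us is
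Malin's. It uses weak chain rules, dual calculus, cosimplicial resolutions, Koszul
biduality for right modules, two auxiliary towers, a formula for the divided power
comonad, Arone and Ching's comonadicity theorem, and a description of monoidal
equivalences by Picard groups. None of these is used here. Blans and Blom \cite{BB} have
since proved a product rule over the operad $\partial_*\mathsf{Id}_C$, without
dualizability hypotheses, from their $(\infty,2)$-categorical chain rule. We do not use
that either.

We do borrow ideas. From \cite{Malin} we take the definitions, the plan of proving the
product rule on representables and extending by colimits, and the use of layerwise Tate
vanishing to obtain full faithfulness. Treating the $\partial_n$ as objects whose natural
transformations form an operad is due to Ching \cite{Ching}. The Koszul duality between
the derivatives of $F$ and of $F\Omega^\infty$ goes back to Arone and Ching
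\cite{ACchain}, as do the use of right adjoints to derivatives \cite{ACclass} and the bar
construction on comodules \cite{ACmfld}. Our inductions are of the kind used in
\cite{ACclass} and in Glasman's stratified categories \cite{Glasman}. For pointed spaces,
the classification by comodules is due to Dwyer and Rezk; see \cite{ACmfld}. The
recognition of a presheaf category in Proposition \ref{prop:morita} is the usual Morita
argument \cite{SS}. The role of Tate vanishing in splitting towers is from \cite{Kuhn}.

\subsection{Conventions}

Categories are $\infty$-categories, $\map$ is a mapping spectrum, and
$X^\vee=\map(X,L\mathbb S)$. A \emph{local category} is a presentable stable category with
$L$-local mapping spectra. It is tensored over $\LS$. Exact functors between local
categories, and transformations between such functors, are enriched, and colimit
preserving functors commute with tensors. A monoidal unit is written $\one$.

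Every object of $\LS$ is a filtered colimit of localized finite spectra. Hence compact
objects lie in the thick subcategory generated by $L\mathbb S$, and are dualizable. The
objects $Ec$, $c\in C^\omega$, are compact and generate $\LS$ as a localizing subcategory.

We use two standard facts about norms. They are equivalences on induced objects, for
instance on a finite sum whose summands $G$ permutes freely. Also, for a colimit
preserving functor $\phi$ of local categories, the composite
\begin{equation}\label{eq:norm}
(\phi Y)_{hG}\simeq\phi(Y_{hG})\longrightarrow\phi(Y^{hG})\longrightarrow(\phi Y)^{hG}
\end{equation}
is the norm of $\phi Y$ \cite[\S3.2]{CSY}.

A symmetric sequence is \emph{$n$-truncated} if it vanishes in arities above $n$, and
\emph{bounded} if it is $n$-truncated for some $n$. We mark these conditions by
superscripts $\le n$ and $<\infty$. We write $\iota_nX$ for $X\in\LS^{B\Sigma_n}$ placed
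in arity $n$, and we let $n$ also denote the set $\{1,\dots,n\}$.

\section{Modules and comodules}

\subsection{Right modules and coendomorphism operads}

We first recall the formalism in which the theorems are stated, following
\cite[\S2]{Malin}. See \cite{Hinich} for enriched presheaves and \cite{Zetto} for
envelopes of enriched operads.

\begin{itemize}
\item[(O1)] An operad $P$ in $\LS$ has a symmetric monoidal enriched envelope, with
objects $n\ge0$ and
\[
\Env(P)(n,k)=\bigoplus_{\phi\colon n\to k}\ \bigwedge_{i=1}^kP(\phi^{-1}i).
\]
Right modules are the contravariant, and right comodules the covariant, enriched functors
from $\Env(P)$ to $\LS$. Both have aritywise limits and colimits and a Day convolution
$\circledast$. For modules this lifts the convolution of symmetric sequences,
$(M\circledast N)(n)=\bigoplus_{n=S\sqcup S'}M(S)\wedge N(S')$. The module represented by
$n$ is $P^{\circledast n}$.

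\item[(O2)] An enriched functor from a small category to a local category extends uniquely
to a colimit preserving functor on enriched presheaves. The same holds for symmetric
monoidal functors and Day convolution.

\item[(O3)] An object $d$ of a presentably symmetric monoidal local category $\cX$ has an
operad $\CoEnd(d)$ with terms $\map(d,d^{\otimes n})$. It comes with a symmetric monoidal
functor $\Env(\CoEnd(d))^\op\to\cX$ taking $n$ to $d^{\otimes n}$. The restricted Yoneda
functor $\cX^\op\to\RMod_{\CoEnd(d)}$, $x\mapsto\map(x,d^{\otimes *})$, is lax symmetric
monoidal. Its structure maps
\[
\mu\colon\bigoplus_{\phi\colon n\to k}\ \bigwedge_{i=1}^k
\map(x_i,d^{\otimes\phi^{-1}i})\longrightarrow
\map(x_1\otimes\dots\otimes x_k,d^{\otimes n})
\]
are given by tensoring morphisms. When all $x_i=d$, the map $\mu$ is the effect of
$\Env(\CoEnd(d))^\op\to\cX$ on mapping spectra.
\end{itemize}

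Suppose $P$ is \emph{reduced}, that is, $P(0)=0$ and $P(1)=L\mathbb S$. Then
$\Env(P)(n,k)$ vanishes for $k>n$ and is $L\Sigma^\infty_+\Sigma_n$ for $k=n$. So a
(co)module concentrated in arity $n$ is just an object of $\LS^{B\Sigma_n}$, and a bounded
(co)module is a finite extension of ones concentrated in single arities. Truncation gives
$\RMod_P\simeq\lim_n\RMod_P^{\le n}$. Let $\tr$ be the module $\iota_1L\mathbb S$, so that
$\tr^{\circledast n}=\iota_nL\Sigma^\infty_+\Sigma_n$. By definition
\[
K(P):=\CoEnd(\tr),\qquad K(M):=\map(M,\tr^{\circledast *})\in\RMod_{K(P)}.
\]
The operad $K(P)$ is again reduced.

The next lemma will be applied twice, to $d=E$ and to $d=\tr$.

\begin{lem}\label{lem:leibniz}
In \textup{(O3)}, suppose that each functor $X\mapsto X\wedge d^{\otimes n}$ has a left
adjoint $\ell_n\colon\cX\to\LS$. Call $x$ \emph{$d$-finite} if all $\ell_nx$ are
dualizable. Suppose that $\cX$ is generated, as a localizing subcategory, by a set of
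$d$-finite objects which is closed under finite tensor products and on which $\mu$ is an
equivalence. Then there are natural $\Sigma_k$-equivariant equivalences
\[
\nu\colon\ell_n(x_1\otimes\dots\otimes x_k)\longrightarrow
\bigoplus_{\phi\colon n\to k}\ \bigwedge_{i=1}^k\ell_{\phi^{-1}i}(x_i)
\]
for arbitrary $x_i$, and $\mu$ is an equivalence whenever the $x_i$ are $d$-finite. In
particular, if $d$ is $d$-finite, then $\Env(\CoEnd(d))^\op\to\cX$ is fully faithful.
\end{lem}

\begin{proof}
Define the $\phi$-component of $\nu$ as the adjoint of the tensor product of the units
$x_i\to\ell_{\phi^{-1}i}(x_i)\wedge d^{\otimes\phi^{-1}i}$. We have
$\map(x,d^{\otimes n})=(\ell_nx)^\vee$, and for $d$-finite $x_i$ this identifies $\mu$
with $\nu^\vee$. On the generators, then, $\nu$ is a map between dualizable objects whose
dual is an equivalence, so it is an equivalence. Its source and target preserve colimits
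in each variable, so it is always an equivalence.
\end{proof}

\begin{ex}\label{ex:t}
The lemma applies to $\tr\in\RMod_P$ for reduced $P$. The functor
$X\mapsto X\wedge\tr^{\circledast n}$ preserves limits and colimits, so it has a left
adjoint. The generators $P^{\circledast j}$ are $\tr$-finite, since
$\ell_nP^{\circledast j}=\tr^{\circledast n}(j)^\vee$. On
$P^{\circledast j_1},\dots,P^{\circledast j_k}$, both sides of $\mu$ are sums of copies of
$L\mathbb S$ indexed by the bijections $n\to j_1\sqcup\dots\sqcup j_k$, and $\mu$ matches
the summands.
\end{ex}

\subsection{Divided powers and comodules}\label{sec:dp}

Let $P$ be reduced. The functor $\Triv$ from symmetric sequences to $\RCom_P$ has a
symmetric monoidal left adjoint $J$, the indecomposables, given by left Kan extension
along the augmentation. Put $T:=J\circ\Triv$.

A bounded \emph{divided power right $K(P)$-module} is a $T$-coalgebra whose underlying
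sequence is bounded. This is the definition of \cite[\S2.2]{Malin}, where divided powers
over an operad $O$ are defined by writing $O=K(P)$. As there, $T$-coalgebras carry the
symmetric monoidal structure induced by the monoidal adjunction, for which the comparison
functor $\widetilde J$ from comodules to $T$-coalgebras is symmetric monoidal.

Let $e$ be the comodule corepresented by $1$. Then $e^n:=e^{\circledast n}$ is
corepresented by $n$, so $\map(e^n,N)=N(n)$. The functor $J$ lifts to the colimit
preserving functor
\[
B\colon\RCom_P\to\RMod_{K(P)},\qquad B(e^n)=K(P^{\circledast n}).
\]
The forgetful functor $U$ from $T$-coalgebras to right $K(P)$-modules is the one induced
by this lift, so that $U\widetilde J\simeq B$.

For $X\in\LS^{B\Sigma_n}$ put $H_nX:=(X\wedge e^n)_{h\Sigma_n}$. This comodule is
$n$-truncated, equals $X$ in arity $n$, and vanishes in arity $0$ if $n>0$. Moreover
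$JH_nX=\iota_nX$. If $N$ is $n$-truncated, there is a cofiber sequence
\begin{equation}\label{eq:cells}
H_n(N(n))\longrightarrow N\longrightarrow N'
\end{equation}
with $N'$ $(n-1)$-truncated. By induction, $N$ is a finite extension of comodules $H_kX_k$
with $k\le n$ and $X_0=N(0)$. It follows that $JN$ is $n$-truncated, and that the unit
$N\to\Triv JN$ is an equivalence in arity $n$.

The following statement was expected in \cite[\S2.2]{Malin}.

\begin{prop}\label{prop:comonadic}
For every reduced $P$ and every $n$, the functor $\widetilde J$ is an equivalence
$\RCom_P^{\le n}\simeq\RMod_{K(P)}^{\le n,\dpw}$.
\end{prop}

\begin{proof}
Since $T$ is exact, its coalgebras form a stable category, and $\widetilde J$ is exact.
The functor $\widetilde J$ takes $\Triv S$ to the cofree coalgebra on $S$. It is therefore
fully faithful on maps into $\Triv S$, both mapping spectra being $\map(JN,S)$. Bounded
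comodules are finite extensions of trivial ones, so $\widetilde J$ is fully faithful on
them.

Let $M$ be an $n$-truncated coalgebra and put $S=\iota_nM(n)$. The sequence $TS$ is
$n$-truncated. By the triangle identity and the last sentence after \eqref{eq:cells}, the
counit $TS\to S$ is an equivalence in arity $n$. So the map $M\to\widetilde J\Triv S$
adjoint to the projection has $(n-1)$-truncated fiber. By induction this fiber lies in the
image of $\widetilde J$. That image is closed under extensions, so it contains $M$.
\end{proof}

From now on we identify bounded divided power modules with bounded comodules, and $U$ with
$B$. The functor $N\mapsto N'$ of \eqref{eq:cells} is left adjoint to the inclusion
$\RCom_P^{\le n-1}\subset\RCom_P^{\le n}$, and $B$ carries it to truncation of modules.
Taking the limit along these functors defines
\[
\RMod^\dpw_{K(P)}:=\lim_n\RMod_{K(P)}^{\le n,\dpw}\xrightarrow{\ U\ }
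\lim_n\RMod_{K(P)}^{\le n}=\RMod_{K(P)}.
\]

\begin{remark}\label{rem:unbounded}
This limit, and not the category of all $T$-coalgebras, has to be used for unbounded
objects. Indeed $T$ preserves sums, so on an unbounded sequence it is a sum over arities
and not a product. If $M$ is a $T$-coalgebra and $Z\to M(1)$ has compact source, then only
finitely many of the action maps $Z\wedge K(P)(n)\to M(n)$ are nonzero. Rationally, this
excludes the commutative operad as a module over itself. But that module is $\partial_*$
of the forgetful functor on nonunital rational commutative algebras
\cite[\S3.4]{Malin}, a differentially $1$-semiadditive category. The distinction does not
affect bounded objects.
\end{remark}

\section{Derivatives as right modules}

\subsection{Two families of functionals}

We need the following from Goodwillie calculus \cite{Goodwillie}, \cite[\S6.1]{HA}. Put
$\Poly_{-1}=0$.
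\begin{itemize}
\item[(G1)] The subcategory $\Poly_n\subset\cF$ is closed under limits and colimits, and
its inclusion has a left adjoint $P_n$.
\item[(G2)] The functor $H_nX:=(X\wedge E^n)_{h\Sigma_n}$ is an equivalence from
$\LS^{B\Sigma_n}$ to the kernel of $P_{n-1}$ on $\Poly_n$. The fiber of
$P_nF\to P_{n-1}F$ is $H_n\partial_nF$.
\item[(G3)] The cross effect $\cre_nF(c_1,\dots,c_n)$ is the summand of
$F(c_1\vee\dots\vee c_n)$ that is reduced in each variable. Its multilinearization is
$\partial_nF\wedge Ec_1\wedge\dots\wedge Ec_n$.
\item[(G4)] Let $\Phi$ be an $n$-excisive functor between stable categories, $n\ge1$. Then
$\cre_n\Phi$ is exact in each variable, and vanishes only if $\Phi$ is $(n-1)$-excisive.
\end{itemize}
By (G1) and (G2), $\partial_n$ preserves colimits, and on $\Poly_n$ it is right adjoint to
$H_n$. As $E^n=H_nL\Sigma^\infty_+\Sigma_n$, we obtain
\begin{equation}\label{eq:top}
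\map(E^n,F)\simeq\partial_nF,\qquad\map(E^m,F)\simeq0\qquad(F\in\Poly_n,\ m>n).
\end{equation}

We have $R_c\wedge R_{c'}\simeq R_{c\vee c'}$ and $R_0=\one$, and the pointwise product on
$\cF$ is Day convolution for the coproduct of $C^\omega$. Thus colimit preserving
(symmetric monoidal) functors from $\cF$ to a local category correspond, by restriction to
the $R_c$, to (symmetric monoidal) functors out of $(C^\omega)^\op$ \cite[\S4.8.1]{HA}. In
particular
\[
\cD:=\Fun((C^\omega)^\op,\LS)
\]
is the category of colimit preserving functors $\cF\to\LS$, through the pairing
\[
\langle W,F\rangle=\int^{c}W(c)\wedge F(c).
\]
We regard $\partial_n$ and evaluation $\ev_c$ as objects of $\cD$. Objectwise duality
exchanges the objectwise dualizable objects of $\cF$ and $\cD$. For such an object
$G\in\cF$, and $X\in\LS$, the universal property of the coend gives
\begin{equation}\label{eq:dual}
\begin{aligned}
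\map(W,X\wedge G^\vee)&\simeq\map(\langle W,G\rangle,X),\\
\map(F,X\wedge G)&\simeq\map(\langle G^\vee,F\rangle,X).
\end{aligned}
\end{equation}

\begin{definition}
Put $\delta_n:=(E^n)^\vee\in\cD$. Thus $\map(F,X\wedge E^n)\simeq\map(\delta_nF,X)$, and
in particular $\partial^nF=(\delta_nF)^\vee$.
\end{definition}

\begin{lem}\label{lem:deltaE}
The spectra $\delta_nE$ are dualizable, with $\delta_0E=0$ and $\delta_1E=L\mathbb S$.
\end{lem}

\begin{proof}
The last two claims follow from (G1) and (G2). For the first, let $n\ge1$ and put
$G=\Sigma^\infty_C\Omega^\infty_C$. Precomposition with the adjunction
$\Sigma^\infty_C\dashv\Omega^\infty_C$, and then with the adjunction between the diagonal
and $\oplus$, gives
\begin{align*}
\map(E,X\wedge E^n)&\simeq\map(G,X\wedge\mathsf{Id}^{\wedge n})\\
&\simeq\map\big(G(Z_1\oplus\dots\oplus Z_n),\,X\wedge Z_1\wedge\dots\wedge Z_n\big).
\end{align*}
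The last term consists of transformations of finitary functors of $Z_1,\dots,Z_n\in\LS$.
Its target is multilinear, so we may replace its source by the multilinearized cross
effect. By (G3) the result is $\map(\partial_nG,X)$. Hence $\delta_nE\simeq\partial_nG$,
which is dualizable by hypothesis.
\end{proof}

Lemma \ref{lem:leibniz} applies to $E\in\cF$, with $\ell_n=\delta_n$ and generators $R_c$.
Indeed, $\delta_nR_c=((Ec)^{\wedge n})^\vee$ is dualizable, and on
$R_{c_1},\dots,R_{c_k}$ the map $\mu$ is the multinomial expansion of
$(Ec_1\oplus\dots\oplus Ec_k)^{\wedge n}$. Using Lemma \ref{lem:deltaE}, we conclude that
\begin{equation}\label{eq:deltaEk}
\delta_nE^k\simeq\bigoplus_{\phi\colon n\twoheadrightarrow k}\ \bigwedge_{i=1}^k
\delta_{\phi^{-1}i}E.
\end{equation}
We also conclude that $Q$ is reduced and levelwise dualizable, and that $\Env(Q)^\op$ is
the full subcategory $\cE\subset\cF$ on the $E^n$.

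\begin{prop}[Triangularity]\label{prop:triangular}
As $n$ ranges over $\mathbb N$ and $A$ over the dualizable objects of $\LS$, the objects
$A\wedge\delta_n$ and the objects $A\wedge\partial_n$ generate the same thick subcategory
$\cT\subset\cD$.
\end{prop}

\begin{proof}
Since $X\wedge E^n$ is $n$-excisive, $\delta_n\simeq\delta_nP_n$. The Goodwillie tower
therefore exhibits $\delta_n$ as a finite extension of the functors
\[
F\longmapsto\delta_nH_k\partial_kF=(\partial_kF\wedge\delta_nE^k)_{h\Sigma_k},
\qquad0\le k\le n.
\]
The group $\Sigma_k$ permutes the summands of \eqref{eq:deltaEk} freely. So the $k$th
functor is $A_{n,k}\wedge\partial_k$, where $A_{n,k}$ is the sum of one summand from each
orbit. Each $A_{n,k}$ is dualizable, and $A_{n,n}=L\mathbb S$. The claim follows by
induction on $n$.
\end{proof}

\begin{cor}\label{cor:finite}
\leavevmode
\begin{enumerate}
\item A functor $F$ has dualizable derivatives if and only if all $\delta_nF$ are
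dualizable. This holds for $F=R_c$ and $F=E^k$.
\item The $A\wedge E^n$ and the $A\wedge\partial_n^\vee$, with $A$ dualizable, generate
the same thick subcategory of $\cF$.
\item The spectra $\langle\partial_m,\partial_n^\vee\rangle$ are dualizable.
\end{enumerate}
\end{cor}

\begin{proof}
Both conditions in (1) say that $\langle W,F\rangle$ is dualizable for all $W\in\cT$. In
particular the objects of $\cT$ are objectwise dualizable, and dualizing the proposition
gives (2). Then (3) follows from (2), since each $\partial_mE^k$ is dualizable.
\end{proof}

\subsection{The module structure and the product rule}

\begin{lem}\label{lem:restrict}
Let $\cG\subset\cF$ be a small full subcategory of objectwise dualizable functors such
that $\langle G^\vee,G'\rangle$ is dualizable for all $G,G'\in\cG$. For $W\in\cD$, let
$rW$ be the enriched functor $\langle W,-\rangle\colon\cG\to\LS$.
\begin{enumerate}
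\item For $G\in\cG$, $X\in\LS$ and any enriched functor $M\colon\cG\to\LS$, we have
\[\map(M,r(X\wedge G^\vee))\simeq\map(M(G),X).\]
\item The map $\map(W,V)\to\map(rW,rV)$ is an equivalence for all $W\in\cD$ and all $V$ in
the thick subcategory generated by the $X\wedge G^\vee$.
\end{enumerate}
The same statements hold with $\cF$ and $\cD$ interchanged.
\end{lem}

\begin{proof}
Let $V=X\wedge G^\vee$. The evaluation map $\langle V,G\rangle\to X$ induces a map
\[
(rV)(G')=X\wedge\langle G^\vee,G'\rangle\longrightarrow\map(\map(G',G),X),
\]
natural in $G'\in\cG$. By \eqref{eq:dual} this is the canonical map
$X\wedge Y\to\map(Y^\vee,X)$ for the dualizable object $Y=\langle G^\vee,G'\rangle$, so it
is an equivalence. Now (1) is the Yoneda lemma. For this $V$, the composite
\[
\map(W,V)\longrightarrow\map(rW,rV)\simeq\map(\langle W,G\rangle,X)
\]
is the equivalence \eqref{eq:dual}. The objects $V$ satisfying (2) form a thick
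subcategory, which proves (2). The argument works equally with $(C^\omega)^\op$ in place
of $C^\omega$.
\end{proof}

By \eqref{eq:deltaEk} we may take $\cG=\cE$. Then $r$ is a functor $\cD\to\RMod_Q$, and
$r\,\ev_c=\partial^*R_c$. The module $r\partial_n$ is concentrated in arity $n$, with
value $\partial_nE^n=L\Sigma^\infty_+\Sigma_n$. Hence
$r\partial_n\simeq\tr^{\circledast n}$, compatibly with the $\Sigma_n$-actions. By
triangularity, Lemma \ref{lem:restrict}(2) applies to $V=X\wedge\partial_n$, and gives
\begin{equation}\label{eq:koszul}
\map(rW,X\wedge\tr^{\circledast n})\simeq\map(W,X\wedge\partial_n)
\simeq\map(\langle W,\partial_n^\vee\rangle,X).
\end{equation}
Take $W=\ev_c$ and $W=\partial_1$. Corollary \ref{cor:finite} shows that $\partial^*R_c$
and $\tr$ are $\tr$-finite. In particular $K(Q)$ is levelwise dualizable. By Example
\ref{ex:t}, $\Env(K(Q))^\op$ is the full subcategory of $\RMod_Q$ on the
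$\tr^{\circledast n}$. By \eqref{eq:koszul}, the functor $r$ identifies it with the full
subcategory $\cE'\subset\cD$ on the $\partial_n$.

\begin{definition}
The right $K(Q)$-module $\partial_*F$ is the enriched functor
$\langle-,F\rangle\colon\cE'\to\LS$.
\end{definition}

By construction, $\partial_*$ preserves colimits and lifts the usual derivatives.

\begin{proof}[Proof of Theorem \ref{thm:product}]
The functoriality of $\langle W,-\rangle$ gives a map
\[
\langle W,F\rangle\longrightarrow\map(\partial^*F,rW),
\]
natural in $W$ and $F$. For $W=A\wedge\delta_n$, Lemma \ref{lem:restrict}(1) identifies it
with the canonical map $A\wedge\delta_nF\to\map((\delta_nF)^\vee,A)$. If $F$ has
dualizable derivatives, this is an equivalence by Corollary \ref{cor:finite}(1). So the
map is an equivalence for all $W\in\cT$. Restricting to $W\in\cE'$ gives
$\partial_*F\simeq K(\partial^*F)$.

In particular, $\partial_*$ is the colimit preserving extension of
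$c\mapsto K(\partial^*R_c)$, which is how it is defined in \cite[\S3.1]{Malin}. The lax
symmetric monoidal functor $\partial^*$ is strong on the $R_c$, by the multinomial
expansion. The lax symmetric monoidal functor $K$ is strong on the $\partial^*R_c$, by
Example \ref{ex:t}, because they are $\tr$-finite. So $c\mapsto K(\partial^*R_c)$ is
symmetric monoidal, and hence so is its extension.
\end{proof}

A second application of Lemma \ref{lem:restrict} takes the place of Koszul biduality.

\begin{prop}\label{prop:faithful}
Let $F\in\Poly$ satisfy $(\partial_kF\wedge(Ec)^{\wedge k})^{t\Sigma_k}\simeq0$ for all
$k$ and all $c\in C^\omega$. Then for every $G\in\cF$,
\[
\map(G,F)\xrightarrow{\ \simeq\ }\map(\partial_*G,\partial_*F).
\]
\end{prop}

\begin{proof}
The functors $F$ satisfying the conclusion form a thick subcategory. Apply Lemma
\ref{lem:restrict} to $\cE'\subset\cD$, as Corollary \ref{cor:finite} allows. The
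restriction functor is now $\partial_*$. By Corollary \ref{cor:finite}(2), our thick
subcategory contains $X\wedge E^k$ for all $X\in\LS$.

It suffices to treat a layer $Y_{h\Sigma_k}$, where $Y=\partial_kF\wedge E^k$. The norm of
$Y$ is an equivalence by hypothesis. The norm of $\partial_*Y$ is an equivalence because
its only term, $\partial_kF\wedge L\Sigma^\infty_+\Sigma_k$, is induced. By
\eqref{eq:norm}, the map $\partial_*(Y^{h\Sigma_k})\to(\partial_*Y)^{h\Sigma_k}$ is an
equivalence. Taking homotopy fixed points in
$\map(G,Y)\simeq\map(\partial_*G,\partial_*Y)$ now gives the conclusion for
$Y^{h\Sigma_k}\simeq Y_{h\Sigma_k}$.
\end{proof}

\section{The two classifications}

\subsection{Infinitesimal $1$-semiadditivity and right modules}

\begin{proof}[Proof of Theorem \ref{thm:inf}]\leavevmode
\begin{itemize}
\item $(2)\Rightarrow(1)$: This is clear.

\item $(1)\Rightarrow(2)$: Fix $n\ge1$ and $X\in\LS^{B\Sigma_n}$. Consider
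$\Phi(Z)=(X\wedge Z^{\wedge n})^{t\Sigma_n}$ on the thick subcategory generated by
$L\mathbb S$. This functor is reduced and $n$-excisive. Suppose that it is nonzero, and
let $k\ge1$ be least such that it is $k$-excisive.

An exact functor $\Psi$ on this thick subcategory satisfies
$\Psi(Z)\simeq Z\wedge\Psi(L\mathbb S)$, because the assembly map is an equivalence at
$L\mathbb S$. So (G4) gives
\[
\cre_k\Phi(Z_1,\dots,Z_k)\simeq Z_1\wedge\dots\wedge Z_k\wedge Y
\]
for some $Y\not\simeq0$. But $\cre_k\Phi(Ec_1,\dots,Ec_k)$ is a retract of
$\Phi(E(c_1\vee\dots\vee c_k))\simeq0$. The $Ec$ generate $\LS$, so $Y\simeq0$, a
contradiction.

Hence $X^{t\Sigma_n}=\Phi(L\mathbb S)\simeq0$. Any finite group $G$ embeds in some
$\Sigma_n$, and $X^{tG}\simeq(\mathsf{Ind}_G^{\Sigma_n}X)^{t\Sigma_n}$ for
$X\in\LS^{BG}$.

\item $(1)\Rightarrow(4)$: By Proposition \ref{prop:faithful}, $\partial_*$ is fully
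faithful on $\Poly_n$. Its image is closed under extensions and contains
$\iota_kX=\partial_*H_kX$ for $k\le n$. So the image is $\RMod_{K(Q)}^{\le n}$.

\item $(4)\Rightarrow(3)$: Use Theorem \ref{thm:product}.

\item $(3)\Rightarrow(1)$: Let $f\colon\Poly\to\RMod_O^{<\infty}$ be a symmetric monoidal
equivalence; we assume nothing about $O$. Put $M=f(E)$. Then
\[
M(0)=\map(\one,M)\simeq\map(\one,E)=E(0)=0.
\]
Regard $X\in\LS^{B\Sigma_n}$ as a constant functor, so that
$f(X\wedge E^n)\simeq f(X)\circledast M^{\circledast n}$ equivariantly. In arity $m$ this
is a sum over the decompositions $m=S_0\sqcup S_1\sqcup\dots\sqcup S_n$ with
$S_1,\dots,S_n$ nonempty. The group $\Sigma_n$ permutes these freely, so the norm is an
equivalence in each arity. Orbits and fixed points are computed aritywise in
$\RMod_O^{<\infty}$ and objectwise in $\Poly$, and the equivalence $f$ preserves norms.
Hence $(X\wedge(Ec)^{\wedge n})^{t\Sigma_n}\simeq0$ for all $c\in C^\omega$.\qedhere
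\end{itemize}
\end{proof}

\subsection{Differential $1$-semiadditivity and divided powers}

The functor $\partial_n\colon\cF\to\LS^{B\Sigma_n}$ has a right adjoint $\Theta_n$. By the
Yoneda lemma and Corollary \ref{cor:finite}(1),
\begin{equation}\label{eq:theta}
(\Theta_nX)(c)\simeq((\partial_nR_c)^\vee\wedge X)^{h\Sigma_n}.
\end{equation}
It takes values in $\Poly_n$, since $\partial_n\simeq\partial_nP_n$. On $\Poly_n$ the
functor $\partial_n$ has the fully faithful left adjoint $H_n$, so its right adjoint
$\Theta_n$ is fully faithful too. Each $F\in\Poly_n$ therefore lies in a natural fiber
sequence
\begin{equation}\label{eq:cocells}
F'\longrightarrow F\longrightarrow\Theta_n\partial_nF,\qquad F'\in\Poly_{n-1}.
\end{equation}
It follows that the image of $\Theta_n$ is the right orthogonal of $\Poly_{n-1}$ in
$\Poly_n$.

\begin{lem}\label{lem:orth}
The following are equivalent.
\begin{enumerate}
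\item[(a)] $C$ is differentially $1$-semiadditive.
\item[(b)] Each $\Theta_n$ preserves colimits.
\item[(c)] For each $n$, the right orthogonal of $\Poly_{n-1}$ in $\Poly_n$ is closed
under colimits.
\end{enumerate}
They hold if, for some reduced $P$ and every $n$, there is an equivalence
$\Poly_n\simeq\RCom_P^{\le n}$ carrying $\Poly_{n-1}$ onto $\RCom_P^{\le n-1}$.
\end{lem}

\begin{proof}
Under (a), the fixed points in \eqref{eq:theta} are orbits, which gives (b). Under (b),
the norm into \eqref{eq:theta} is a map between colimit preserving functors of $X$. It is
an equivalence for induced $X$, hence for all $X$, which gives (a). Conditions (b) and (c)
are equivalent because $\Theta_n$ is fully faithful.

For the last claim, the $e^k$ with $k<n$ generate $\RCom_P^{\le n-1}$ by
\eqref{eq:cells}. So its right orthogonal in $\RCom_P^{\le n}$ consists of the comodules
concentrated in arity $n$. These are closed under colimits.
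\end{proof}

Right $Q$-comodules are presheaves on $\cE$. By (O2), the inclusion $\cE\subset\cF$
extends to a symmetric monoidal functor
\[
\rho\colon\RCom_Q\to\cF,\qquad\rho(e^n)=E^n,
\]
with right adjoint $F\mapsto\map(E^*,F)$. By \eqref{eq:cells} and \eqref{eq:top}, this
adjunction restricts to one between $\RCom_Q^{\le n}$ and $\Poly_n$. Theorem
\ref{thm:product} gives $\partial_*E^n\simeq K(\partial^*E^n)=K(Q^{\circledast n})$,
naturally on $\cE$. Hence
\begin{equation}\label{eq:B}
\partial_*\circ\rho\simeq B.
\end{equation}

\begin{prop}\label{prop:morita}
If $C$ is differentially $1$-semiadditive, then $\rho\colon\RCom_Q^{\le n}\to\Poly_n$ is
an equivalence for every $n$.
\end{prop}

\begin{proof}
We claim that $\map(E^k,-)$ preserves colimits on $\Poly_n$, for every $k$. We induct on
$n$, the case $n=-1$ being trivial. By Lemma \ref{lem:orth}(b), all three terms of
\eqref{eq:cocells} preserve colimits in $F$. So $\map(E^k,F')$ does too, by induction. The
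spectrum
\[
\map(E^k,\Theta_n\partial_nF)\simeq\map(\partial_nE^k,\partial_nF)^{h\Sigma_n}
\]
is $\partial_nF$ for $k=n$ and zero otherwise, so it also preserves colimits. This proves
the claim.

Thus the right adjoint of $\rho$ preserves colimits on $\Poly_n$. The unit is an
equivalence on the generators $e^k$, $k\le n$, so it is always an equivalence. The right
adjoint is conservative, since a nonzero $F$ of exact degree $m$ has
$\map(E^m,F)\simeq\partial_mF\not\simeq0$ by \eqref{eq:top}. So the counit is an
equivalence as well.
\end{proof}

It remains to see that the monoidal structure determines the degree filtration.

\begin{lem}\label{lem:degree}
Let $\cA$ be $\Poly$, or $\RCom_P^{<\infty}$ with $P$ reduced. Let $\cA_n$ be $\Poly_n$ or
$\RCom_P^{\le n}$, respectively. An object $N\in\cA$ lies in $\cA_n$ if and only if
\[
\map(M_0\otimes\dots\otimes M_n,N)\simeq0
\]
for all $M_0,\dots,M_n\in\cA$ with $\map(\one,M_i)\simeq0$.
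\end{lem}

\begin{proof}
Write $e$ for $E$ when $\cA=\Poly$. In both cases $\map(e^m,N)$ vanishes for
$N\in\cA_{m-1}$ and is nonzero for $N\in\cA_m\setminus\cA_{m-1}$. By the Goodwillie tower,
or by \eqref{eq:cells}, an object $M$ with $\map(\one,M)\simeq0$ is a finite extension of
objects $H_kX$ with $k\ge1$. A product of $n+1$ such objects is therefore built by
extensions and colimits from objects $X\wedge e^m$ with $m>n$. So it admits no nonzero
maps to $\cA_n$. Conversely, if $N\in\cA_m\setminus\cA_{m-1}$ with $m>n$, take
$M_0=e^{m-n}$ and $M_1=\dots=M_n=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
We identify bounded divided power modules with bounded comodules by Proposition
\ref{prop:comonadic}.
\begin{itemize}
\item $(1)\Rightarrow(4)$: This is Proposition \ref{prop:morita}.

\item $(4)\Rightarrow(2)$: The functor $\rho$ is symmetric monoidal, so we may take
$O=K(Q)$.

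\item $(2)\Rightarrow(1)$: By Lemma \ref{lem:degree}, a symmetric monoidal equivalence
$\Poly\simeq\RCom_P^{<\infty}$ carries $\Poly_n$ onto $\RCom_P^{\le n}$ for all $n$. Apply
Lemma \ref{lem:orth}.

\item $(3)\Rightarrow(1)$: A classifying lift gives equivalences
$\Poly_n\simeq\RCom_Q^{\le n}$. They respect the degree filtrations, which can be read off
from the underlying symmetric sequences. Apply Lemma \ref{lem:orth}.

\item $(1)\Rightarrow(3)$: By Proposition \ref{prop:morita} and \eqref{eq:B}, we may
identify the forgetful functor on $\RMod_{K(Q)}^{\le n,\dpw}$ with
\[
\partial_*\colon\Poly_n\to\RMod^{\le n}_{K(Q)},
\]
compatibly in $n$. The truncation functors become the $P_n$. So $F\mapsto(P_nF)_n$ is a
lift of $\partial_*$, and it classifies Goodwillie towers. The space of all lifts is the
limit over $n$ of the spaces of lifts of $F\mapsto(\partial_*F)^{\le n}$ to $\Poly_n$. We
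show that each of these is contractible.

On $\Poly_n$ the functor $\partial_*$ is conservative and preserves colimits. Hence the
category of lifts is a groupoid, and every lift preserves colimits. So it is equivalent to
consider lifts of the restriction $c\mapsto(\partial_*R_c)^{\le n}$ to $(C^\omega)^\op$.

The object $Y=\partial_kR_c$ is dualizable, so it is an equivariant retract of
$Y\wedge Y^\vee\wedge Y$. By (1), it follows that $(Y\wedge X)^{t\Sigma_k}\simeq0$ for
every $X\in\LS^{B\Sigma_k}$. Thus Proposition \ref{prop:faithful} applies to each
$P_nR_c$. For any lift $\Lambda\colon(C^\omega)^\op\to\Poly_n$, the map
\[
\Map(\Lambda,P_nR_{(-)})\longrightarrow\Map(\partial_*\Lambda,\partial_*P_nR_{(-)})
\]
is then an end of equivalences, and so is an equivalence. Its fiber over the given
identification is the space of maps of lifts from $\Lambda$ to $P_nR_{(-)}$. So the
groupoid of lifts has a terminal object, and is contractible.\qedhere
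\end{itemize}
\end{proof}

\end{document}
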